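# Lattice paths below a cyclically shifting boundary: a proof by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irving and Rattan showed that the total number of lattice paths below the cyclic shifts of a piecewise linear boundary is given by a ballot-type formula. We prove their theorem by measuring how far each path overshoots the boundaries and summing this quantity in two ways, by the first step and by the last step. The proof takes a few lines and uses only the binomial count of unrestricted paths. The same computation shows that the hypothesis of the theorem is necessary, and it gives the refinements by number of corners.

## 1. The theorem

A *path* starts at $(0,0)$ and takes steps $R=(1,0)$ and $U=(0,1)$. We write it as a word in $R$ and $U$. There are $\binom{k+l}{l}$ paths to $(k,l)$. A binomial coefficient with negative lower index is $0$.

Fix $m\ge1$ and nonnegative integers $a_0,\dots,a_{m-1}$ with sum $n$. Read subscripts modulo $m$, and put
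$$s_j(y)=a_j+a_{j+1}+\dots+a_{j+y-1},\qquad s_j(0)=0 .$$
The boundary $\partial_j$ is the polygonal line through the points $(s_j(y),y)$ for $y=0,1,2,\dots$. Thus $\partial_0,\dots,\partial_{m-1}$ are the boundaries of the $m$ cyclic shifts of $\mathbf a=(a_0,\dots,a_{m-1})$.

Consider pairs $(P,j)$, where $P$ is a path and $0\le j<m$. The pair is *good* if $P$ lies weakly below $\partial_j$, that is, if $x\ge s_j(y)$ at every lattice point $(x,y)$ of $P$. Otherwise it is *bad*.

**Theorem 1** (Irving and Rattan [4, Theorem 1]). *Let $k,l\ge0$ be integers. Suppose that $(k+1,l)$ lies weakly to the right of all the boundaries:*
$$s_j(l)\le k+1\quad\text{for all } j. \tag{H}$$
*Then exactly $n\binom{k+l}{l-1}$ of the $m\binom{k+l}{l}$ pairs $(P,j)$ with $P$ ending at $(k,l)$ are bad. Hence the number of good pairs is*
$$m\binom{k+l}{l}-n\binom{k+l}{l-1}=\frac{m(k+1)-nl}{k+1}\binom{k+l}{l}.$$

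The statement in [4] also assumes $k\le n$ and $l\le m$, which we do not need. In the arXiv version of [4], the statement mentions only the unshifted boundary, while the proof (Lemma 5 there) assumes (H) for all shifts. The latter is the correct reading: Proposition 2 below shows that the formula is false whenever (H) fails.

### Previous proofs

The case of equal parts is the classical generalized ballot theorem. According to [4], Tamm [8] conjectured an essentially equivalent form of Theorem 1 and proved it for $m=2$. Irving and Rattan gave two proofs, and these are the only proofs of the full theorem that I know.

* The first [4, §2] extends a bijection of Goulden and Serrano [2]. It sorts the bad pairs into $n$ classes according to the first bad step, and attaches an ordered set of shifted lattice points to each class. It shows that every path from $(-1,1)$ to $(k,l)$ meets each of these sets. It then maps each class bijectively onto those paths by rotating an initial segment through $180^\circ$.
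* The second [4, §3] treats $k=n$ by a block factorization of words, the cycle lemma and a binomial summation. It reaches the other endpoints by an induction whose details are omitted.

There are also arguments for special endpoints. Chapman, Chow, Khetan, Moulton and Waters [1] treat periodic staircases, both by a bijection and by a cycle argument. Guo and Wang [3] prove a Chung–Feller extension for the endpoint $(n,m)$.

### What is new

The contribution of this note is the proof in Section 2. It handles all compositions and all endpoints at once. It does not locate a first bad step or rearrange paths, and it needs no cycle lemma, induction or generating function. Section 3 gives two by-products, neither of which is needed for Theorem 1: the converse of the theorem, and a refinement to any set of words closed under cyclic permutation.

The ingredients have classical relatives. Equation (1) below is a form of Lindley's recursion [6] for the maximum of a walk. Comparing the effects of the first and last steps on such a maximum is the idea of Dyson's proof of an identity of Kac [5]. For a single straight line, Nakamigawa and Tokushige [7] weighted paths by their least distance from the line and evaluated the total with a cycle lemma.

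## 2. The proof

For any path $W$, define its *overshoot* past $\partial_j$, and its total overshoot, by
$$d_j(W)=\max_{(x,y)\in W}\bigl(s_j(y)-x\bigr),\qquad \Phi(W)=\sum_{j=0}^{m-1}d_j(W).$$
The maximum is over the lattice points of $W$. The origin contributes $0$, so $d_j(W)$ is a nonnegative integer, and it is positive exactly when $(W,j)$ is bad. Let $b(W)$ be the number of $j$ for which $(W,j)$ is bad.

Putting a step in front of $W$ translates its points by that step and adds a new origin. Since $s_j(y+1)=a_j+s_{j+1}(y)$ and $a_j\ge0$, we get
$$d_j(RW)=\max\{0,\;d_j(W)-1\},\qquad d_j(UW)=a_j+d_{j+1}(W). \tag{1}$$
Summing over $j$ modulo $m$ gives
$$\Phi(RW)=\Phi(W)-b(W),\qquad \Phi(UW)=\Phi(W)+n. \tag{2}$$

Let $S$ be the sum of $\Phi$ over all paths to $(k+1,l)$. Let $P$ range over the paths to $(k,l)$, and $Q$ over the $\binom{k+l}{l-1}$ paths to $(k+1,l-1)$.

*By the first step.* The paths to $(k+1,l)$ are the words $RP$ and $UQ$. By (2),
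$$S=\sum_P\bigl(\Phi(P)-b(P)\bigr)+\sum_Q\bigl(\Phi(Q)+n\bigr). \tag{3}$$

*By the last step.* The same paths are the words $PR$ and $QU$. By (H), the endpoint $(k+1,l)$ contributes at most $0$ to each maximum $d_j$, and the origin already contributes $0$. So deleting the last step does not change $\Phi$, and
$$S=\sum_P\Phi(P)+\sum_Q\Phi(Q). \tag{4}$$

Comparing (3) and (4), the number of bad pairs is
$$\sum_P b(P)=\sum_Q n=n\binom{k+l}{l-1}.\qquad\blacksquare$$

## 3. By-products

### The hypothesis is necessary

**Proposition 2.** *Let $k,l\ge0$. If (H) fails, then the number of bad pairs with endpoint $(k,l)$ is strictly less than $n\binom{k+l}{l-1}$.*

*Proof.* Let $W$ range over the paths to $(k+1,l)$, and let $W^-$ be $W$ without its last step. Equation (3) did not use (H), and the right side of (4) always equals $\sum_W\Phi(W^-)$. So, with no hypothesis,
$$n\binom{k+l}{l-1}-\sum_P b(P)=\sum_W\sum_{j=0}^{m-1}\bigl(d_j(W)-d_j(W^-)\bigr).$$
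Every term on the right is nonnegative, so it suffices to find a positive one.

Choose $j$ with $s_j(l)>k+1$; in particular $l\ge1$ and $n>0$. If $a_{j+l-1}=0$, then $s_{j-1}(l)\ge s_j(l)$, and we may replace $j$ by $j-1$. Since some part is positive, repeating this lets us assume $a_{j+l-1}>0$. For $W=R^{k+1}U^l$ we then have
$$d_j(W)=s_j(l)-k-1>\max\{0,\;s_j(l-1)-k-1\}=d_j(W^-).\qquad\blacksquare$$

For example, take $\mathbf a=(1,2)$ and $(k,l)=(0,1)$. The point $(k+1,l)$ lies on $\partial_0$ but to the left of $\partial_1$. There are two bad pairs, whereas the formula would give three.

### Cyclic classes and corners

**Proposition 3.** *Assume (H). Let $\mathcal C$ be a set of paths to $(k+1,l)$ that is closed under cyclic permutation of the steps. Then*
$$\sum_{P:\;RP\in\mathcal C}b(P)=n\cdot\#\{Q: UQ\in\mathcal C\}.$$

*Proof.* We have $RP\in\mathcal C$ if and only if $PR\in\mathcal C$, and $UQ\in\mathcal C$ if and only if $QU\in\mathcal C$. Hence (3) and (4) hold with $S=\sum_{W\in\mathcal C}\Phi(W)$ and with the sums restricted to these $P$ and $Q$. Compare them as before. $\blacksquare$

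This gives both corner theorems of [4]. A *run* is a maximal block of equal letters. The number of runs of $U$ in a path is its number of right-up corners, if an initial $U$ counts as a corner, as it does in [4]. An *up-right corner* is an occurrence of the consecutive letters $UR$.

**Corollary 4.** *Let $l\ge1$ and $c\ge0$, and consider pairs with endpoint $(k,l)$.*

*(a) If (H) holds, then $n\binom{k}{c-1}\binom{l}{c}$ bad pairs have a path with exactly $c$ runs of $U$.*

*(b) If $k\ge1$ and $s_j(l)\le k$ for all $j$, then $n\binom{k-1}{c-1}\binom{l+1}{c+1}$ bad pairs have a path with exactly $c$ up-right corners.*

These are Theorems 11 and 8 of [4], stated for bad pairs. In [4], part (a) is stated under the stronger hypothesis that $s_j(l)\le k$ for all $j$.

*Proof.* (a) Let $\mathcal C$ be the set of paths to $(k+1,l)$ that, written around a circle, have $c$ runs of $U$, or equivalently $c$ runs of $R$. Then $RP\in\mathcal C$ exactly when $P$ has $c$ runs of $U$, and $UQ\in\mathcal C$ exactly when $Q$ has $c$ runs of $R$. To form such a $Q$, split its $k+1$ letters $R$ into $c$ nonempty runs, and place these in $c$ of the $l$ gaps determined by its $l-1$ letters $U$. This can be done in $\binom{k}{c-1}\binom lc$ ways. Now apply Proposition 3.

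(b) Write $\beta_c(k)=n\binom{k}{c-1}\binom lc$. Part (a) applies at both $(k,l)$ and $(k-1,l)$. A path has $c$ up-right corners exactly when it either ends in $R$ and has $c$ runs of $U$, or ends in $U$ and has $c+1$ runs of $U$. Deleting a final $R$ changes neither badness nor the number of runs of $U$. So the required number is
$$\beta_c(k-1)+\bigl(\beta_{c+1}(k)-\beta_{c+1}(k-1)\bigr)
=n\binom{k-1}{c-1}\left[\binom lc+\binom l{c+1}\right]
=n\binom{k-1}{c-1}\binom{l+1}{c+1}.\qquad\blacksquare$$
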